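\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[1D scattering through media with memory]{1D scattering through media with memory:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the 1+1 wave equation in a time dependent medium with integrable memory has a scattering matrix which is bounded on Hardy spaces. Galkowski and Zworski constructed that matrix for Drude media which are smooth in time and compactly supported in space and time. We assume no regularity or decay in time and only integrability in space. The scattering matrix is then bounded exactly when no limit of the medium as $t\to+\infty$ has a purely outgoing solution. We deduce explicit conditions with sharp constants, and give a sharp bound on amplification at strong coupling.
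\end{abstract}

\maketitle

\section{Introduction}

When a dispersive material is modulated in time, its transmission and reflection coefficients become operators acting on functions of frequency. Horsley, Galiffi and Wang \cite{HGW} computed these operators numerically for a Drude slab. Galkowski and Zworski \cite{GZ} proved that they exist when the medium is compactly supported in space and time, and noted that superexponential decay in time would also suffice. That excludes periodic modulation, and also modulation about a non-zero plasma frequency as in \cite{HGW}. We replace localisation by a condition which is necessary and sufficient.

\subsection{Scattering without localisation}

We consider
\begin{equation}\label{eq:wave}
\partial_t^2u-\partial_x^2u+M\partial_tu=0,\qquad
Mv(x,t):=\int_0^\infty m(x,t,s)\,v(x,t-s)\,ds .
\end{equation}
The kernel $m$ is complex valued and measurable, vanishes for $s<0$, and satisfies
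\begin{equation}\label{eq:ass}
\begin{gathered}
\|m\|_*:=\iint\sup_t|m(x,t,s)|\,dx\,ds<\infty,\\
\lim_{\delta\to0+}\|m(x,t,s-\delta)-m(x,t,s)\|_*=0 .
\end{gathered}
\end{equation}
Suprema and upper limits of measurable functions are essential ones. For products $a(x,t)m_0(x,s)$ the second condition follows from the first. The main example is the Drude model
\begin{equation}\label{eq:drude}
m(x,t,s)=a(x,t)e^{-\gamma s},\qquad\gamma>0,\qquad\int\sup_t|a(x,t)|\,dx<\infty .
\end{equation}

With $\widehat h(\omega):=\int e^{i\omega t}h(t)\,dt$, the stationary form of \eqref{eq:wave} is $Pu=0$, where
\[
P:=D_x^2-\omega^2+A(x),\qquad Au:=\widehat{Mv}\ \text{ if }\ \widehat v=-i\omega u .
\]
For \eqref{eq:drude} we get $A(x)=a(x,D_\omega)\,\omega/(\omega+i\gamma)$, which is the operator of \cite{GZ}.

Let $L^2_\alpha$ be the space of $L^2$ functions supported in $[-\alpha,\infty)$. Its Fourier transform is the Hardy space $H_\alpha\subset L^2(\RR_\omega)$ used in \cite{GZ}. We give $\omega^{-1}H_\alpha$ and $\omega^{-1}L^2$ the norm $\|\omega f\|_{L^2}$. For $f=\widehat g$ this is a multiple of the energy norm of the wave $g(t-x)$. Let $\mathscr X$ be the set of $u(x,\omega)$ such that $x\mapsto e^{-i\omega x}u$ is bounded and continuous with values in $\omega^{-1}H_\beta$ for some $\beta$. Given $f$, the scattering problem is to find $u\in\mathscr X$ and $Tf,R_+f\in\omega^{-1}L^2$ with
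\begin{equation}\label{eq:scat}
Pu=0,\qquad
u(x,\omega)=\begin{cases}
f(\omega)e^{i\omega x}+R_+f(\omega)e^{-i\omega x}+o(1),&x\to-\infty,\\
Tf(\omega)e^{i\omega x}+o(1),&x\to+\infty .
\end{cases}
\end{equation}
The equation holds in distributions on $\RR\times(\RR\setminus0)$, and the errors are measured in $\omega^{-1}L^2$.

A \emph{limit medium} is a distributional limit $m_\infty$ of a sequence $m(x,t+t_n,s)$ with $t_n\to+\infty$. A \emph{purely outgoing solution} for a medium $m$ is a non-zero $v\in L^\infty(\{t<0\})$ with
\begin{equation}\label{eq:out}
v+\cG Mv=0,\qquad \cG F(x,t):=\tfrac12\int F(y,t-|x-y|)\,dy .
\end{equation}
The operator $\cG$ is the time derivative of the forward solution operator for $\partial_t^2-\partial_x^2$. Thus $v$ is the time derivative of a wave which has existed for all past times with nothing coming in from infinity.

\begin{theo}\label{t:1}
Suppose that \eqref{eq:ass} holds. The following are equivalent:
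\begin{enumerate}
\item[(i)] for some $\alpha\in\RR$, problem \eqref{eq:scat} has a solution for every $f\in\omega^{-1}H_\alpha$;
\item[(ii)] no limit medium has a purely outgoing solution.
\end{enumerate}
In that case \eqref{eq:scat} has a unique solution for all $\alpha$ and all $f\in\omega^{-1}H_\alpha$, the operators
\[
T:\omega^{-1}H_\alpha\to\omega^{-1}H_\alpha,\qquad R_+:\omega^{-1}H_\alpha\to\omega^{-1}L^2
\]
are bounded, and $T$ is invertible with $\|T^{-1}\|\le\frac12(1+e^{\|m\|_*})$. If in addition $m=0$ for $|x|>R$, then the errors in \eqref{eq:scat} vanish for $|x|>R$ and
\[
R_+:\omega^{-1}H_\alpha\to\omega^{-1}H_{\alpha+2R}.
\]
\end{theo}

Condition (ii) is invariant under $x\mapsto-x$, so it also governs waves coming from the right.

In \cite[Theorem 1]{GZ} the medium is \eqref{eq:drude} with $a$ bounded, smooth in $t$ and compactly supported. The conclusion there is that $T,R_+:(\omega+i)^{-1}H_\alpha\to\omega^{-1}H_{\alpha+2R}$. The only limit medium is then $0$, so Theorem \ref{t:1} contains that result, with a larger domain and with no shift of $\alpha$ for $T$. Already in that case the targets are optimal: $T$ is onto, and for $R_+$ neither the pole at $0$ nor the shift $2R$ can be reduced (see the remark in \S\ref{s:lower}).

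The proof has two steps. In \S\ref{s:gen} we solve the equation in the $x$ direction and show that $T^{-1}$ always exists as a Volterra operator in one variable. This is the analogue of the Jost function; for time dependent potentials Volterra operators go back to Nizhnik \cite{Ni}. In \S\ref{s:crit} we decide when this operator is invertible. Condition (ii) is a causal version of Favard's condition in the theory of limit operators. We take the compactness argument from that theory, and refer to Chandler-Wilde and Lindner \cite{CL} for it and for its history.

\subsection{Explicit conditions}

Put $W(x,s):=\limsup_{t\to+\infty}|m(x,t,s)|$.

\begin{theo}\label{t:2}
Suppose that \eqref{eq:ass} holds.
\begin{enumerate}
\item[(a)] Condition {\rm(ii)} holds if $\iint W<2$. It fails for every time independent $m\le0$ with $\iint|m|\geq2$.
\item[(b)] For \eqref{eq:drude}, condition {\rm(ii)} holds if every limit medium $a_\infty e^{-\gamma s}$ satisfies $a_\infty\geq0$ and $\partial_ta_\infty\le2\gamma a_\infty$ in distributions. For every $c>2\gamma$ it fails for some bounded $a\geq0$ with $\partial_ta\le ca$, which is compactly supported in $x$ and smooth and periodic in $t$.
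\item[(c)] If a medium of period $p$ in $t$ has a purely outgoing solution, then it has one of the form $e^{-i\omega t}v_0(x,t)$, where $\Im\omega\geq0$ and $v_0$ has period $p$. For a time independent medium $v_0$ can be taken independent of $t$.
\end{enumerate}
\end{theo}

For \eqref{eq:drude} the condition in (a) reads $\int\limsup_{t\to+\infty}|a|\,dx<2\gamma$. Part (b) covers every $a$ which tends to some $a_+(x)\geq0$ as $t\to+\infty$, however slowly and whatever the size of $a$. By (c), the only obstructions for an asymptotically periodic medium are Floquet resonances in $\Im\omega\geq0$; compare Cooper and Strauss \cite{CS} for periodically moving obstacles. The example in (b) uses the idea of Colombini, Petkov and Rauch \cite{CPR}, who produced growing waves for a positive periodic potential in three dimensions by placing a parametric resonance behind a high barrier.

\subsection{The wave equation}

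If (ii) fails for a spatially localised medium, the scattering matrix still exists in a smaller half plane. For $\sigma\geq0$ let $H_{\alpha,\sigma}:=\{f:f(\bullet+i\sigma)\in H_\alpha\}$. Let $\Lambda(\sigma)$ be the norm on $L^2(\RR)$ of the operator with kernel
\begin{equation}\label{eq:BS}
\tfrac12W_\sigma(x)^{\frac12}e^{-\sigma|x-y|}W_\sigma(y)^{\frac12},\qquad W_\sigma(x):=\int_0^\infty e^{-\sigma s}W(x,s)\,ds .
\end{equation}
The Hilbert--Schmidt norm shows that $\Lambda$ is continuous and that $\Lambda(\sigma)\le\frac12\int W_\sigma\to0$ as $\sigma\to\infty$. Also $\Lambda(0)=\frac12\iint W$.

\begin{theo}\label{t:3}
Suppose that \eqref{eq:ass} holds and that $m=0$ for $|x|>R$. For $g\in H^1_{\rm loc}(\RR)$ supported in $[-\alpha,\infty)$, equation \eqref{eq:wave} has a unique solution $u\in H^1_{\rm loc}(\RR^2)$ such that $u=g(t-x)$ for $t\ll0$ and $\sup_x\int_{t<x+c}|\partial_tu|^2dt<\infty$ for all $c$. It has the form
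\[
u(x,t)=\begin{cases}g(t-x)+\mathscr R_+g(t+x),&x<-R,\\ \mathscr Tg(t-x),&x>R.\end{cases}
\]
For each $\sigma\geq0$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\mathscr T$ is bounded in the norm $\|e^{-\sigma t}g'\|_{L^2}$;
\item[(2)] $\mathscr R_+$ is bounded in that norm;
\item[(3)] no limit medium has a purely outgoing solution which is $O(e^{\sigma t})$.
\end{enumerate}
They imply the conclusions of Theorem \ref{t:1} on the line $\Im\omega=\sigma$, with $H_{\bullet,\sigma}$ in place of $H_\bullet$ and no error terms for $|x|>R$. Moreover $\widehat{\mathscr Tg}=T\widehat g$ and $\widehat{\mathscr R_+g}=R_+\widehat g$ when $e^{-\sigma t}g'\in L^2$.

The three conditions hold if $\Lambda(\sigma)<1$, and hence for all large $\sigma$. For time independent $m\le0$ they hold only if $\Lambda(\sigma)<1$.
\end{theo}

The Fredholm argument in \cite{GZ} gives no bound on the norms, and the behaviour of $T$ and $R_+$ in asymptotic regimes is left there as an open question. We address the regime of strong coupling. Let $a$ be continuous on $[-R,R]\times\RR$ and vanish outside $[-R,R]\times[-t_0,t_0]$. Put
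\[
D(a):=\sup_y\int\big|\Im\sqrt{a(y(t),t)}\big|\,\sqrt{1-y'(t)^2}\,dt ,
\]
where $y:\RR\to[-R,R]$ ranges over Lipschitz functions with $|y'|\le1$. This is the longest proper time for the metric $|\Im\sqrt a|^2(dt^2-dx^2)$.

\begin{theo}\label{t:4}
For such $a$, and $\alpha>t_0+R$, let $T_\lambda$ and $R_{+,\lambda}$ be the operators of Theorem \ref{t:1} for $m=\lambda ae^{-\gamma s}$. Then
\[
\limsup_{\lambda\to+\infty}\lambda^{-\frac12}\log\|T_\lambda\|\le D(a),\qquad
\limsup_{\lambda\to+\infty}\lambda^{-\frac12}\log\|R_{+,\lambda}\|\le D(a).
\]
Both are equalities if $a\not\equiv0$ is a complex multiple of a non-negative function.
\end{theo}

For the slab $a=V_0\one_{[-R,R]}(x)\chi(t)$ with $\chi\geq0$, the rate is therefore $|\Im\sqrt{V_0}|\int\sqrt\chi$. We do not determine the rate when the argument of $a$ varies. In null coordinates, the variational problem is the one found by Deuschel and Zeitouni \cite{DZ} for increasing sequences of random points. Growth rates for potentials of one sign without memory, in a limit of large wave speed, were recently studied by Balan, Chen and Wang \cite{BCW}.

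\section{General theory}\label{s:gen}

We work with $v=\partial_tu$, and with the derivative $h=g'$ of the incoming profile. Put
\[
\begin{gathered}
Eh(x,t):=h(t-x),\qquad X_\pm F(t):=\tfrac12\int F(y,t\pm y)\,dy,\\
\cQ F(x,t):=\tfrac12\int_x^\infty\big(F(y,t-x+y)-F(y,t+x-y)\big)\,dy ,
\end{gathered}
\]
so that $\cG=EX_+-\cQ$. Both the stationary and the time dependent problem will reduce to
\begin{equation}\label{eq:LS}
v+\cG Mv=Eh .
\end{equation}
The transmitted and reflected profiles are
\begin{equation}\label{eq:prof}
\phi:=h-X_+Mv,\qquad r:=-X_-Mv .
\end{equation}

\subsection{A Jost operator}

Let $m^*:=\sup_t|m|$ and $V(x):=\int m^*(x,s)\,ds$. For $p=2,\infty$, let $Y^p$ be the space of measurable $v$ with $\sup_x\|v(x,\bullet)\|_{L^p}<\infty$. We have $\|Mv(x,\bullet)\|_{L^p}\le V(x)\|v(x,\bullet)\|_{L^p}$, and so
\[
\|\cQ Mv(x,\bullet)\|_{L^p}\le\int_x^\infty V(y)\|v(y,\bullet)\|_{L^p}\,dy,\qquad
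\|(\cQ M)^n\|_{Y^p\to Y^p}\le\frac{\|m\|_*^n}{n!}.
\]
We can therefore define bounded operators on $L^p(\RR)$ by
\begin{equation}\label{eq:J}
J:=I+K,\qquad K:=X_+M(I-\cQ M)^{-1}E=\sum_{n\geq0}X_+M(\cQ M)^nE .
\end{equation}

These operators are causal: the values of $Mv$, $\cG v$ and $\cQ v$ in $\{t-x<c\}$, and of $X_+v$ in $(-\infty,c)$, involve only the values of $v$ in $\{t-x<c\}$. Hence they act on functions defined only in those sets. They are also superpositions of translations which do not increase $t-x$. So the estimates above hold with the weight $e^{-\sigma(t-x)}$, and
\begin{equation}\label{eq:side}
\|e^{-\sigma(t-x)}(I-\cQ M)^{-1}E\phi\|_{Y^p}\le e^{\|m\|_*}\|e^{-\sigma t}\phi\|_{L^p},\qquad\sigma\geq0 .
\end{equation}

\begin{prop}\label{p:jost}
Let $c\le+\infty$ and $h\in L^p(-\infty,c)$. The formulas
\[
\phi=h-X_+Mv,\qquad v=(I-\cQ M)^{-1}E\phi
\]
give a bijection between solutions of \eqref{eq:LS} of class $Y^p$ in $\{t-x<c\}$ and solutions $\phi\in L^p(-\infty,c)$ of $J\phi=h$.
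\end{prop}

\begin{proof}
Equation \eqref{eq:LS} says that $(I-\cQ M)v=E(h-X_+Mv)$, and is thus equivalent to the two formulas together. Substituting the second into the first gives $J\phi=h$.
\end{proof}

Let $S_\delta\phi(t):=\delta^{-1}\int_0^\delta\phi(t-s)\,ds$. The operator $M(I-S_\delta)$ has the same form as $M$, with a kernel whose $\|\bullet\|_*$ norm is at most
\[
\varpi(\delta):=\sup_{0<\delta'<\delta}\|m(x,t,s-\delta')-m(x,t,s)\|_* .
\]
By \eqref{eq:ass}, $\varpi(\delta)\to0$ as $\delta\to0$. We say that an operator is \emph{dominated} by $\kappa\in L^1(0,\infty)$ if it has an integral kernel bounded in modulus by $\kappa(t-t')\one_{t>t'}$.

\begin{lemm}\label{l:dom}
The operator $K$ is dominated by a function $\kappa$ with $\int\kappa\le\frac12(e^{\|m\|_*}-1)$. For small $\delta$, the operator $K(I-S_\delta)$ is dominated by a function with integral at most $\frac12$.
\end{lemm}

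\begin{proof}
Write out the $n$th term of \eqref{eq:J} applied to $\phi$. It is a sum over $e\in\{0,1\}^n$ of integrals over $y_0<\dots<y_n$ and $s_0,\dots,s_n>0$. The integrand is $\phi(t-d)$, where
\[
d=\sum_{j=0}^ns_j+2\sum_{j=1}^ne_j(y_j-y_{j-1})>0,
\]
times a coefficient of modulus at most $2^{-n-1}\prod_jm^*(y_j,s_j)$. Use $d$ as a variable in place of $s_0$. This shows that the term is dominated by a function with integral $\frac12\|m\|_*^{n+1}/(n+1)!$, and we sum over $n$.

Since $S_\delta$ commutes with $E$, composing with $I-S_\delta$ replaces the last factor $M$ by $M(I-S_\delta)$. The same computation then gives the bound $\frac12e^{\|m\|_*}\varpi(\delta)$.
\end{proof}

For a bounded interval $\Delta$ put $J_\Delta:=\one_\Delta J\one_\Delta$. Since $\int e^{-\sigma s}\kappa(s)\,ds<1$ for large $\sigma$, a Neumann series in a weighted norm inverts $J_\Delta$ on $L^p(\Delta)$. It follows that for $h\in L^p_{\rm loc}$ supported in $[-\alpha,\infty)$, the equation $J\phi=h$ has exactly one solution in $L^p_{\rm loc}$ with support bounded below. We denote it by $J^{-1}h$. It is supported in $[-\alpha,\infty)$, and $J_\Delta^{-1}=\one_\Delta J^{-1}\one_\Delta$.

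\subsection{Limit media}

The time translates of $m$ are bounded by $m^*$. By the Banach--Alaoglu theorem every sequence of them has a subsequence $m_n$ which converges in distributions to some $m_\infty$. By density,
\begin{equation}\label{eq:weak}
\iiint(m_n-m_\infty)\,\Phi\,dx\,dt\,ds\to0\quad\text{whenever }m^*\Phi\in L^1(\RR^3).
\end{equation}
Pointwise bounds pass to such limits. Hence $m_\infty$ satisfies \eqref{eq:ass}, with $m^*$ and $\varpi$ no larger than those of $m$, and every limit medium satisfies $|m_\infty|\le W$. Operators associated with $m_n$ and $m_\infty$ carry the same subscripts.

\begin{lemm}\label{l:cont}
If $m_n\to m_\infty$ as above and $\phi_n\to\phi$ weak-$*$ in $L^\infty$, then $K_n\phi_n\to K_\infty\phi$ weak-$*$.
\end{lemm}

\begin{proof}
Write $v_n\rightharpoonup v$ if $v_n$ is bounded in $Y^\infty$ and $v_n(x,\bullet)\to v(x,\bullet)$ weak-$*$ for almost every $x$. We claim that in this case, for $\psi\in L^1(\RR)$ and $x\geq-\infty$,
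\[
\int_x^\infty\!\!\int\psi(t\pm y)\,(M_nv_n-M_\infty v)(y,t)\,dt\,dy\to0 .
\]
Replacing $v_n$ and $v$ by $S_\delta v_n$ and $S_\delta v$ changes the integral by $O(\varpi(\delta))$, uniformly in $n$. For fixed $\delta$ we have $S_\delta v_n\to S_\delta v$ boundedly and almost everywhere. So the contribution of $M_nS_\delta(v_n-v)$ tends to $0$ by dominated convergence. That of $(M_n-M_\infty)S_\delta v$ tends to $0$ by \eqref{eq:weak}. This proves the claim.

The claim gives $\cQ M_nv_n\rightharpoonup\cQ M_\infty v$, and $X_+M_nv_n\to X_+M_\infty v$ weak-$*$. Starting from $E\phi_n\rightharpoonup E\phi$, we see that each term of \eqref{eq:J} converges. The series converges in norm uniformly in $n$.
\end{proof}

\subsection{Purely outgoing solutions}

\begin{lemm}\label{l:out}
Purely outgoing solutions $v$ are in bijection with non-zero $\phi\in L^\infty(-\infty,0)$ satisfying $J\phi=0$. The correspondence is given by $v=(I-\cQ M)^{-1}E\phi$ in $\Omega_0:=\{t<\min(0,x)\}$. If $m=0$ for $|x|>R$ and $\sigma\geq0$, then $v=O(e^{\sigma t})$ if and only if $\phi=O(e^{\sigma t})$.
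\end{lemm}

\begin{proof}
Let $\Omega$ be $\{t<0\}$ or $\{t<x\}$. Each of $\Omega$, $\Omega_0$ contains the backward light cones of its points, so \eqref{eq:out} makes sense in it. By Proposition \ref{p:jost} it suffices to show that a bounded solution in $\Omega_0$ extends uniquely to a bounded solution in $\Omega$. For that we invert $I+\one_\Gamma\cG M\one_\Gamma$ on $L^\infty(\Gamma)$, where $\Gamma:=\Omega\setminus\Omega_0\subset\{|t|\le|x|\}$.

Put $\psi(t):=\max(-N,\min(t,N+1))$. If $(y,t')\in\Gamma$, $|y|\le N$ and $t\geq t'+s$ with $s\geq0$, then $\psi(t)-\psi(t')\geq\min(s,1)$. In the equivalent norm $\sup|e^{-L\psi}v|$, the norm of $\one_\Gamma\cG M\one_\Gamma$ is therefore at most
\[
\tfrac12\int_{|y|>N}V(y)\,dy+\tfrac12\iint m^*(y,s)e^{-L\min(s,1)}\,dy\,ds .
\]
This is less than $1$ for large $N$ and $L$.

Now let $m=0$ for $|x|>R$. If $v=O(e^{\sigma t})$, so is $\phi=-X_+Mv$. If $\phi=O(e^{\sigma t})$, then \eqref{eq:side} gives $v=O(e^{\sigma t})$ for $|x|\le R$, and \eqref{eq:out} gives it for all $x$.
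\end{proof}

\section{Boundedness of the scattering matrix}\label{s:crit}

In this section we prove Theorem \ref{t:1}. Compactness is available in $L^\infty$, while the theorem concerns $L^2$, so we first compare the two.

\subsection{Comparison of norms}

Put $\|\phi\|_{\rm ul}:=\sup_c\|\phi\|_{L^2(c,c+1)}$. The next lemma is a form of a known property of operators dominated by convolutions, see Kurbatov \cite{Ku}. The commutator argument is due to Sj\"ostrand \cite{Sj}.

\begin{lemm}\label{l:norms}
A bound for $J_\Delta^{-1}$ in one of the norms $\|\bullet\|_{L^2}$, $\|\bullet\|_{\rm ul}$, $\|\bullet\|_{L^\infty}$ implies bounds in the other two. These depend on the first bound and on $m$, but not on $\Delta$.
\end{lemm}

\begin{proof}
The functions $\chi_j(t):=(1-|t/N-j|)_+$, $j\in\mathbb Z$, form a partition of unity. The commutator $[K,\chi_i]$ is dominated by $\kappa(s)\min(1,s/N)$, and
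\begin{equation}\label{eq:comm}
\epsilon_N:=\int\kappa(s)\min(1,s/N)\,ds\to0,\qquad N\to\infty .
\end{equation}
The kernel of $[K,\chi_i]\chi_j$ vanishes unless $|i-j|\le1$ or $|(t-t')/N-(i-j)|\le2$. Let $\|\bullet\|$ be either of the first two norms. As it is translation invariant,
\[
\|[K,\chi_i]\chi_j\phi\|\le d_{i-j}\|\chi_j\phi\|,\qquad\sum_ld_l\le8\epsilon_N .
\]
If $\|\phi\|\le C\|J_\Delta\phi\|$ for all $\phi\in L^2(\Delta)$, then
\[
\|\chi_i\phi\|\le C\|\chi_iJ_\Delta\phi\|+C\sum_jd_{i-j}\|\chi_j\phi\| .
\]
Fix $N$ with $8C\epsilon_N\le\frac12$, take the $\ell^2$ or the $\ell^\infty$ norm in $i$, and absorb the last term. These two norms of the sequence $(\|\chi_i\phi\|)_i$ are equivalent to $\|\phi\|_{L^2}$ and $\|\phi\|_{\rm ul}$ respectively, with constants depending only on $N$. This compares the first two norms.

For the last two, fix $\delta$ as in Lemma \ref{l:dom} and restrict all operators to $\Delta$. By causality this respects products. Write
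\[
J_\Delta=J'(I+B),\qquad J':=I+K(I-S_\delta),\qquad B:=(J')^{-1}KS_\delta .
\]
In both norms $J'$ and its inverse are bounded by $2$. Because of the factor $S_\delta$ we have $\|B\phi\|_{L^\infty}\le C\|\phi\|_{\rm ul}$. Since $\|\bullet\|_{\rm ul}\le\|\bullet\|_{L^\infty}$, the identities
\[
(I+B)^{-1}=I-B(I+B)^{-1}=I-(I+B)^{-1}B
\]
transfer a bound from either norm to the other.
\end{proof}

\subsection{Inverting the Jost operator}

\begin{prop}\label{p:crit}
Let $\alpha\in\RR$ and $\sigma\geq0$. Then $J^{-1}$ is bounded on $e^{\sigma t}L^2_\alpha$ if and only if, for every limit medium, $J_\infty$ is injective on $e^{\sigma t}L^\infty(-\infty,0)$.
\end{prop}

\begin{proof}
Conjugation by $e^{\sigma t}$ multiplies the kernels of $K$ and $S_\delta$ by $e^{-\sigma(t-t')}\le1$. It therefore preserves Lemmas \ref{l:dom} and \ref{l:norms}, and Lemma \ref{l:cont} on $(-\infty,0)$. We use only these facts, and write the proof for $\sigma=0$. By Lemma \ref{l:norms}, boundedness on $L^2_\alpha$ is equivalent to
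\begin{equation}\label{eq:unif}
\|J_\Delta^{-1}\|_{L^\infty\to L^\infty}\le C\quad\text{for all }\Delta\subset[-\alpha,\infty).
\end{equation}

Assume \eqref{eq:unif}, let $m_n=m(x,t+t_n,s)\to m_\infty$ with $t_n\to+\infty$, and let $\Delta=[-N,0]$. For $h\in L^\infty(\Delta)$ and large $n$, the functions $(J_n)_\Delta^{-1}h$ are bounded by $C\|h\|_{L^\infty}$. By Lemma \ref{l:cont}, any weak-$*$ limit $\phi$ of a subsequence solves $(J_\infty)_\Delta\phi=h$. Hence
\begin{equation}\label{eq:uniflim}
\|(J_\infty)_{[-N,0]}^{-1}\|_{L^\infty\to L^\infty}\le C\quad\text{for all }N .
\end{equation}
If $\phi$ is bounded and $J_\infty\phi=0$ on $(-\infty,0)$, then $J_\infty\chi_0\phi=[K_\infty,\chi_0]\phi$ there. From \eqref{eq:uniflim} and \eqref{eq:comm} we get $\|\chi_0\phi\|_{L^\infty}\le C\epsilon_N\|\phi\|_{L^\infty}$. Letting $N\to\infty$ gives $\phi=0$.

Now suppose that \eqref{eq:unif} fails. Then there are $\phi_n$ supported in intervals $[-\alpha,c_n]$ with
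\[
\|\phi_n\|_{L^\infty}=1,\qquad\|J\phi_n\|_{L^\infty(-\infty,c_n)}\to0 .
\]
With $\delta$ as in Lemma \ref{l:dom}, the identity $I=J-K(I-S_\delta)-KS_\delta$ gives
\begin{equation}\label{eq:low}
\|\phi\|\le2\|J\phi\|+2\|\kappa\|_{L^1}\|S_\delta\phi\|
\end{equation}
in the norm of any $L^\infty(-\infty,c)$. So for large $n$ there are $t_n\le c_n$ with $|S_\delta\phi_n(t_n)|$ bounded away from $0$. Since each $J_\Delta$ is invertible, $\phi_n\to0$ uniformly on $[-\alpha,\min(c,c_n)]$ for every fixed $c$. Thus $t_n\to+\infty$.

Along a subsequence, $m(x,t+t_n,s)$ tends to a limit medium and $\phi_n(\bullet+t_n)$ tends weak-$*$ to some $\phi$. Then $S_\delta\phi(0)\neq0$, and $J_\infty\phi=0$ on $(-\infty,0)$ by Lemma \ref{l:cont}.
\end{proof}

\subsection{Construction of $u(x,\omega)$}

\begin{lemm}\label{l:stat}
Let $u\in\mathscr X$ and $f\in\omega^{-1}H_\alpha$, and put $\widehat v=-i\omega u$, $\widehat h=-i\omega f$. Then $u$ solves \eqref{eq:scat} if and only if $v$ solves \eqref{eq:LS}. In that case, with the notation of \eqref{eq:prof},
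\[
-i\omega Tf=\widehat\phi,\qquad-i\omega R_+f=\widehat r .
\]
\end{lemm}

\begin{proof}
We have $F:=Mv\in L^1_xL^2_t$ and $\widehat{\cG F}=\frac12\int e^{i\omega|x-y|}\widehat F(y,\omega)\,dy$. Thus $\cG F$ is continuous in $x$ with values in $L^2$, and
\[
-i\omega Pu=(D_x^2-\omega^2)\big(\widehat v+\widehat{\cG F}\big).
\]
So $Pu=0$ means that $\widehat v+\widehat{\cG F}=c_+e^{i\omega x}+c_-e^{-i\omega x}$ with $c_\pm\in L^2_{\rm loc}(\RR\setminus0)$. Next,
\begin{equation}\label{eq:tail}
\|\cG F(x,\bullet)-X_\pm F(\bullet\mp x)\|_{L^2}\le\int_{\pm y>\pm x}\|F(y,\bullet)\|_{L^2}\,dy\to0,\qquad x\to\pm\infty .
\end{equation}
By the Riemann--Lebesgue lemma, a sum $b_+e^{i\omega x}+b_-e^{-i\omega x}$ tends to $0$ in $L^2_{\rm loc}(\RR\setminus0)$ as $x\to+\infty$, or as $x\to-\infty$, only if $b_\pm=0$. The asymptotics in \eqref{eq:scat} are therefore equivalent to $c_+=\widehat h$, $c_-=0$ and the two stated formulas.
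\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Assume (i) and let $h\in L^2_\alpha$. Lemma \ref{l:stat} and Proposition \ref{p:jost} give $\phi\in L^2$, with support bounded below, such that $J\phi=h$. Hence $J^{-1}h\in L^2_\alpha$. So $J$ is bijective on $L^2_\alpha$ and its inverse is bounded. Proposition \ref{p:crit} and Lemma \ref{l:out} give (ii).

Conversely, the same two results show that (ii) makes $J^{-1}$ bounded on every $L^2_\alpha$. Then
\[
v:=(I-\cQ M)^{-1}EJ^{-1}h
\]
solves \eqref{eq:LS}, is supported in $\{t-x\geq-\alpha\}$, and satisfies $\|v\|_{Y^2}\le C\|h\|_{L^2}$. By \eqref{eq:LS} it is continuous in $x$ with values in $L^2$. So $u=i\widehat v/\omega$ lies in $\mathscr X$ and solves \eqref{eq:scat}. The first paragraph of the proof shows that every solution has $\phi=J^{-1}h$, which gives uniqueness.

Under the identification $\widehat h=-i\omega f$ we have $T=J^{-1}$ and $R_+h=-X_-Mv$. This gives boundedness, and Lemma \ref{l:dom} bounds $T^{-1}$. If $m=0$ for $|x|>R$, the right-hand side of \eqref{eq:tail} vanishes for $\pm x>R$. Also $Mv(y,t-y)$ vanishes unless $t\geq-\alpha+2y\geq-\alpha-2R$, so $r\in L^2_{\alpha+2R}$.
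\end{proof}

\noindent{\bf Remark.} Uniqueness in \cite{GZ} is stated for solutions which are locally square integrable in $x$. For the media considered there, such a solution still has $F\in L^1_xL^2_t$, vanishing for $t\ll0$. The proof of Lemma \ref{l:stat} then gives \eqref{eq:LS}, so the solution lies in $\mathscr X$.

\section{Proof of Theorem \ref{t:2}}

\subsection{Small media}

Part (a) is the case $\sigma=0$ of the following lemma.

\begin{lemm}\label{l:BS}
If $\Lambda(\sigma)<1$, no limit medium has a purely outgoing solution which is $O(e^{\sigma t})$. If $m=-W$ and $\Lambda(\sigma)\geq1$, then $m$ has such a solution.
\end{lemm}

\begin{proof}
Let $v=O(e^{\sigma t})$ solve \eqref{eq:out} for a limit medium. Since $|m_\infty|\le W$, the bounded function $n(x):=\sup_{t<0}e^{-\sigma t}|v(x,t)|$ satisfies
\[
n(x)\le\tfrac12\int e^{-\sigma|x-y|}W_\sigma(y)n(y)\,dy .
\]
Hence $\|W_\sigma^{1/2}n\|_{L^2}\le\Lambda(\sigma)\|W_\sigma^{1/2}n\|_{L^2}$. If $\Lambda(\sigma)<1$ we get $W_\sigma n=0$, and then $n=0$.

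If $\Lambda(\sigma)\geq1$, choose $\tau\geq\sigma$ with $\Lambda(\tau)=1$. The operator \eqref{eq:BS} at $\tau$ is compact and self-adjoint with a non-negative kernel, so it has an eigenfunction $\psi$ with eigenvalue $1$. The function $v_0(x):=\frac12\int e^{-\tau|x-y|}W_\tau(y)^{1/2}\psi(y)\,dy$ is bounded and $W_\tau^{1/2}v_0=\psi$. Thus $e^{\tau t}v_0(x)$ solves \eqref{eq:out} for $m=-W$.
\end{proof}

\subsection{Passive media}

We prove the first statement in (b) by the usual energy balance for Drude media; see \cite{CJK} for the time independent case. Fix a limit medium and drop the subscript $\infty$. For $\phi\in L^2$ put $h=J\phi$, $v=(I-\cQ M)^{-1}E\phi$ and $F=Mv$. By \eqref{eq:LS}, $v=v_++v_-$, where
\[
v_+=h(t-x)-\tfrac12\int_{-\infty}^xF(y,t-x+y)\,dy,\qquad
v_-=-\tfrac12\int_x^\infty F(y,t+x-y)\,dy .
\]
The maps $x\mapsto v_\pm(x,\bullet\pm x)\in L^2$ are absolutely continuous, and $\partial_x\|v_\pm\|^2_{L^2_t}=\mp\Re\langle F,v_\pm\rangle_{L^2_t}$. Integration in $x$ gives
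\[
\|h\|_{L^2}^2-\|\phi\|_{L^2}^2-\|r\|_{L^2}^2=\Re\iint F\bar v .
\]
Let $e_\gamma(s):=e^{-\gamma s}\one_{s>0}$ and $w:=e_\gamma*v$, with convolution in $t$. Then $F=aw$ and $v=\partial_tw+\gamma w$. So the right-hand side equals
\[
\tfrac12\iint a\,(\partial_t+2\gamma)|w|^2 .
\]
This is non-negative, as we see by testing $\partial_ta\le2\gamma a$ against cut off and mollified versions of $|w|^2$. Hence $\|\phi\|_{L^2}\le\|J\phi\|_{L^2}$.

The same bound holds for the media $\theta a$, $0\le\theta\le1$. Their Jost operators depend continuously on $\theta$ in norm, and equal $I$ at $\theta=0$. By the method of continuity, $\|J^{-1}\|\le1$ on $L^2_N$ for every $N$. Lemma \ref{l:norms} now gives \eqref{eq:uniflim}, which implies that $J$ is injective on $L^\infty(-\infty,0)$. By Lemma \ref{l:out} there is no purely outgoing solution.

\subsection{A parametric instability}\label{s:par}

Let $c>2\gamma$. We construct the example in (b) in three steps.

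\smallskip\noindent{\bf An unstable mode.} Consider the system
\begin{equation}\label{eq:ode}
\theta'=\xi,\qquad\xi'=-k^2\theta-\beta(t)\eta,\qquad\eta'=\xi-\gamma\eta .
\end{equation}
First take $k=0$, $\beta=e^{ct}$ and $(\xi,\eta)(0)=(1,0)$. The function $y=e^{\gamma t/2}\eta$ solves $y''+(e^{ct}-\gamma^2/4)y=0$, so by Sturm comparison $\eta(p)=0$ for some $p>0$. Since
\[
(\xi^2+\beta\eta^2)'=(c-2\gamma)\beta\eta^2,
\]
we have $|\xi(p)|>1$. Extend $\beta$ periodically from $[0,p)$. Its jumps are negative, so $\beta'\le c\beta$ in distributions. The monodromy matrix of \eqref{eq:ode} is block triangular and has the eigenvalue $\xi(p)$.

Now mollify $\beta$ slightly and take $k>0$ small. Then $\beta$ is smooth, positive and periodic, $\beta'\le c\beta$, and the monodromy matrix still has an eigenvalue of modulus greater than $1$. So \eqref{eq:ode} has a non-zero solution equal to $e^{-i\omega_*t}$ times a periodic function, with $\Im\omega_*>0$. For this solution $\eta=e_\gamma*\theta'$ and $\eta\not\equiv0$. Thus $\theta(t)\cos kx$ solves \eqref{eq:wave} with $a=\beta(t)$ on $\Sigma:=(-\ell,\ell)$, $\ell=\pi/(2k)$, with Dirichlet conditions.

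\smallskip\noindent{\bf Walls.} Let $\Sigma':=\{\ell<|x|<\ell+1\}$ and
\[
a(x,t):=\beta(t)\one_\Sigma(x)+N\one_{\Sigma'}(x).
\]
Then $a\geq0$ and $\partial_ta\le ca$. For $\Im\omega>0$ put $\rho(\omega):=\omega/(\omega+i\gamma)$ and $P_N:=D_x^2-\omega^2+N\rho\one_{\Sigma'}$. For $u\in H^1(\RR)$,
\[
-\Im\big(\bar\omega\langle P_Nu,u\rangle\big)=\Im\omega\,\big(\|u'\|^2+|\omega|^2\|u\|^2\big)+N|\rho|^2(\Im\omega+\gamma)\|u\|^2_{L^2(\Sigma')}.
\]
By the Lax--Milgram lemma, $\mathcal R_N(\omega):=P_N^{-1}$ exists, is holomorphic, and has norm at most $(|\omega|\Im\omega)^{-1}$ on $L^2$.

Fix $\omega$ and let $f_N\to f$ weakly in $L^2(\Sigma)$. The identity shows that $\mathcal R_Nf_N$ is bounded in $H^1$ and tends to $0$ in $L^2(\Sigma')$. Its weak limits therefore vanish at $\pm\ell$. On $\Sigma$ they equal $\mathcal R_\infty f$, where $\mathcal R_\infty$ is the Dirichlet resolvent of $D_x^2-\omega^2$. By Rellich's theorem, $\one_\Sigma\mathcal R_N\one_\Sigma\to\mathcal R_\infty$ in norm. By Vitali's theorem the convergence is locally uniform in $\omega$.

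On $L^2(\Sigma\times\RR/p\mathbb Z)$ define, for $N\le\infty$,
\[
B_N(\omega):=\beta(t)\bigoplus_{n\in\mathbb Z}\rho(\omega_n)\one_\Sigma\mathcal R_N(\omega_n)\one_\Sigma,\qquad\omega_n:=\omega+2\pi n/p ,
\]
where the $n$th block acts on the coefficient of $e^{-2\pi int/p}$. The blocks are compact and are $O(1/|n|)$ uniformly in $N$. So $B_N$ is a holomorphic family of compact operators, and $B_N\to B_\infty$ in norm, locally uniformly.

\smallskip\noindent{\bf An outgoing solution.} The operator $I+B_\infty(\omega)$ is invertible for large $\Im\omega$, and hence outside a discrete set by analytic Fredholm theory. At $\omega_*$ it annihilates $e^{i\omega_*t}\beta\eta\cos kx$. On a small circle about $\omega_*$, the inverses of $I+B_N$ exist and are uniformly bounded for large $N$. If they existed in the whole disc for arbitrarily large $N$, the maximum principle would bound them at $\omega_*$, and $I+B_\infty(\omega_*)$ would be injective. So for some $N$, and some $\omega$ with $\Im\omega>0$, the operator $I+B_N(\omega)$ has a non-zero null vector, with Fourier coefficients $f_n$.

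Put $u:=-\sum_ne^{-i\omega_nt}\mathcal R_N(\omega_n)f_n$, $v:=\partial_tu$ and $w:=e_\gamma*v$. Then $v\neq0$ and $(\partial_t^2-\partial_x^2)u+F=0$ with $F:=aw$. Denote coefficients of $e^{-i\omega_nt}$ by the subscript $n$. As $u_n\in L^2(\RR)$,
\[
v_n(x)=-\tfrac12\int e^{i\omega_n|x-y|}F_n(y)\,dy ,
\]
that is, $v=-\cG(aw)$. Moreover $\|v_n\|_{L^\infty}\le C\|F_n\|_{L^2}$ is square summable, so the functions $w_n=v_n/(\gamma-i\omega_n)$ are summable in $L^\infty$. Hence $w$, and then $v$, are $O(e^{t\Im\omega})$. Thus $v$ is purely outgoing. A periodic medium is one of its own limits, so (ii) fails.

\subsection{Periodic media}

To prove (c), let $\mathcal N\neq\{0\}$ be the kernel of $J$ on $L^\infty(-\infty,0)$. The shift $U\phi:=\phi(\bullet-p)$ is a contraction on $\mathcal N$. A boundary point $z$ of its spectrum has $|z|\le1$, and there are unit vectors $\phi_n\in\mathcal N$ with $(U-z)\phi_n\to0$.

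By \eqref{eq:low}, $\|S_\delta\phi_n\|_{L^\infty}$ is bounded below. After applying a power of $U$ to each $\phi_n$, we can assume that $\|\phi_n\|_{L^\infty}\le1$ and that $\max_{[-p,0]}|S_\delta\phi_n|$ is bounded below. The functions $S_\delta\phi_n$ are uniformly Lipschitz, so a weak-$*$ limit $\phi$ of a subsequence is non-zero. It satisfies $U\phi=z\phi$, and $\phi\in\mathcal N$ by Lemma \ref{l:cont} with $m_n=m$. We have $z\neq0$, because $J$ is injective on functions with support bounded below. Write $z=e^{i\omega p}$ with $\Im\omega\geq0$.

The solution $v$ given by Lemma \ref{l:out} satisfies $v(x,t-p)=zv(x,t)$ in $\Omega_0$. By uniqueness of the extension this holds in $\{t<0\}$, so $v_0:=e^{i\omega t}v$ is periodic. If the medium is independent of $t$, each term of the Fourier series of $v_0$ gives a solution of \eqref{eq:out}. \qed

\section{Proof of Theorem \ref{t:3}}

Let $u$ be a solution in the stated class, and put $v=\partial_tu$, $h=g'$. Then $F=Mv$ is locally integrable and vanishes for $t\ll0$. By d'Alembert's formula,
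\begin{equation}\label{eq:dal}
u(x,t)=g(t-x)-\tfrac12\iint_{t-t'>|x-y|}F(y,t')\,dy\,dt' .
\end{equation}
So $v$ solves \eqref{eq:LS} and vanishes for $t-x\ll0$. By Proposition \ref{p:jost}, $v=(I-\cQ M)^{-1}EJ^{-1}h$. Conversely, with this $v$ formula \eqref{eq:dal} defines a solution. It has the stated form, with
\[
(\mathscr Tg)'=\phi=J^{-1}h,\qquad(\mathscr R_+g)'=r .
\]

Conditions (1) and (3) are equivalent by Proposition \ref{p:crit} and Lemma \ref{l:out}. By \eqref{eq:side} and \eqref{eq:prof}, (1) implies (2). For the converse, write \eqref{eq:LS} for $|x|\le R$ as
\[
v(x,t)=h(t-x)+r(t+x)+\tfrac12\int_{-R}^x\big(F(y,t+x-y)-F(y,t-x+y)\big)\,dy .
\]
The bounded function $n_c(x):=\|e^{-\sigma(t+x)}v(x,t)\|_{L^2(\{t:\,t+x<c\})}$ then satisfies
\[
n_c(x)\le e^{2\sigma R}\|e^{-\sigma t}h\|_{L^2}+\|e^{-\sigma t}r\|_{L^2}+\int_{-R}^xV(y)n_c(y)\,dy .
\]
Gronwall's inequality bounds $n_c$ independently of $c$. With \eqref{eq:prof} this shows that (2) implies (1).

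On the line $\Im\omega=\sigma$ the proof of Lemma \ref{l:stat} is unchanged, except that $c_\pm$ are read off from the exact formulas for $|x|>R$. The proof of Theorem \ref{t:1} then applies in $e^{\sigma t}L^2_\alpha$, by \eqref{eq:side}. It also identifies $T$ and $R_+$ with $\mathscr T$ and $\mathscr R_+$. The statements about $\Lambda$ are Lemma \ref{l:BS}. \qed

\medskip\noindent{\bf Remark.} The mapping property in \cite{GZ} is the weaker bound $\|(\mathscr Tg)'\|_{L^2}\le C\|g\|_{H^1}$. It implies (1) for every $\sigma>0$. Indeed, reflecting $g$ about $t=c$ and using causality gives
\[
\|(\mathscr Tg)'\|^2_{L^2(-\infty,c)}\le2C^2\|g\|^2_{H^1(-\infty,c)} .
\]
We integrate this against $e^{-2\sigma c}dc$ and use $\sigma\|e^{-\sigma t}g\|_{L^2}\le\|e^{-\sigma t}g'\|_{L^2}$. So even the weaker bound fails for the medium of \S\ref{s:par}. It also fails for spatially localised, time independent $m\le0$ with $\iint|m|>2$.

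\section{Proof of Theorem \ref{t:4}}

Throughout this section $w_0:=E(e_\gamma*h)$, so that $|w_0|\le C\|h\|_{L^2}$.

\subsection{The upper bound}

Put $L=\sqrt\lambda$ and $\partial_\pm=\partial_t\pm\partial_x$, and fix $\epsilon>0$. Constants may depend on $\epsilon$ but not on $L$ or $h$.

We first construct a weight. Let $\nu$ be the continuous function which equals $|\Im\sqrt a|$ for $|x|\le R$ and is even about both lines $x=\pm R$. Put
\[
\psi_0(x,t):=\sup\Big\{\int_{-\infty}^t\nu(y(s),s)\sqrt{1-y'(s)^2}\,ds\ :\ |y'|\le1,\ y(t)=x\Big\}.
\]
This function is continuous in $x$, monotone in $t$, and even about $x=\pm R$. Folding curves into $[-R,R]$ shows that $0\le\psi_0\le D(a)$. Prolonging a curve by a segment gives, for $|c|\le1$ and $\delta>0$,
\[
\psi_0(x+c\delta,t+\delta)-\psi_0(x,t)\geq\sqrt{1-c^2}\int_0^\delta\nu(x+cs,t+s)\,ds .
\]
Let $\varphi\geq0$ be a mollifier on $\RR^2$, even in $x$, with $\varphi*\nu\geq\nu-\epsilon$. Put $\psi:=\varphi*\psi_0+3\epsilon t$. Its derivatives are bounded, $\psi_x=0$ at $x=\pm R$, and
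\[
\psi_t+c\psi_x\geq\sqrt{1-c^2}\,(\nu-\epsilon)+3\epsilon,\qquad|c|\le1 .
\]
Taking $c=\pm1$, and then $c=-\psi_x/\psi_t$, we obtain
\begin{equation}\label{eq:steep}
\partial_\pm\psi\geq3\epsilon,\qquad N:=(\partial_+\psi\,\partial_-\psi)^{\frac12}\geq\nu+2\epsilon .
\end{equation}

Next we choose a function $\mu$, bounded above and below by positive constants, such that
\begin{equation}\label{eq:mass}
|\mu^2-a|\le2\mu(\nu+\epsilon).
\end{equation}
For $|x|>R$ take $\mu=\epsilon$. For $|x|\le R$ take a smooth uniform approximation of $(|a|+\epsilon^2)^{1/2}$ which is constant for large $|t|$. This works because $\big||a|-a\big|=2|a|^{1/2}|\Im\sqrt a|$. By \eqref{eq:steep} and \eqref{eq:mass}, $|\mu^2-a|\le2\vartheta\mu N$ for a constant $\vartheta<1$.

Let $u$ now denote the scattered wave, that is, the integral term in \eqref{eq:dal}. It vanishes for $t<-t_0$, satisfies $e^{-L\psi}u\in H^1(\RR^2)$, and solves
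\begin{equation}\label{eq:KG}
\partial_+\partial_-u+L^2\mu^2u=G:=L^2(\mu^2-a)u+L^2\gamma a\,(e_\gamma*u)-L^2aw_0 .
\end{equation}
The vector field $Z:=(\partial_+\psi)\partial_-+(\partial_-\psi)\partial_+$ satisfies $Z\psi=2N^2$. It is tangent to the lines $x=\pm R$, where $\mu$ may jump. Put
\[
\mathbf e:=|\partial_+\psi\,\partial_-u|^2+|\partial_-\psi\,\partial_+u|^2+2L^2\mu^2N^2|u|^2,\qquad
\mathcal E^2:=\iint e^{-2L\psi}\,\mathbf e .
\]
Then $\mathbf e\geq\frac12|Zu|^2+2L^2\mu^2N^2|u|^2\geq2L\mu N|u||Zu|$. By \eqref{eq:KG},
\[
2\Re(G\,\overline{Zu})=\partial_+\psi\,\partial_+|\partial_-u|^2+\partial_-\psi\,\partial_-|\partial_+u|^2+L^2\mu^2Z|u|^2 .
\]
We multiply by $e^{-2L\psi}$ and integrate by parts, which is justified by mollifying $u$. There are no boundary terms at $x=\pm R$, and we get
\[
(2L-C)\mathcal E^2\le2\iint e^{-2L\psi}|G||Zu| .
\]

The first term of $G$ contributes at most $2L\vartheta\mathcal E^2$. Since $\psi_t\geq3\epsilon$,
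\[
\|e^{-L\psi}(e_\gamma*u)\|_{L^2}\le(3\epsilon L)^{-1}\|e^{-L\psi}u\|_{L^2}\le CL^{-2}\mathcal E ,
\]
so the second contributes at most $C\mathcal E^2$. The third contributes at most $CL^2e^{3\epsilon Lt_0}\|h\|_{L^2}\mathcal E$. For large $L$ we conclude that $\mathcal E\le CLe^{3\epsilon Lt_0}\|h\|_{L^2}$. As $\psi\le D(a)+3\epsilon t_0$ for $t<t_0$,
\[
\|u\|_{L^2(\{t<t_0\})}\le Ce^{L(D(a)+6\epsilon t_0)}\|h\|_{L^2}.
\]
The same bound, multiplied by $L^2$, holds for $Mv=L^2a(u-\gamma e_\gamma*u+w_0)$ in $L^1_xL^2_t$. By \eqref{eq:prof} it then holds for $\phi$ and $r$. Since $\epsilon$ is arbitrary, both inequalities follow.

\subsection{The lower bound}\label{s:lower}

Let $q\geq0$, $q\not\equiv0$, and consider the coefficients $-\zeta^2q$ with $\zeta\in\mathbb C$. For points $p=(x,t)$ and $p'=(y,t')$, write $p'\prec p$ if $t-t'\geq|x-y|$. By \eqref{eq:LS}, $w=e_\gamma*v$ solves
\begin{equation}\label{eq:volt}
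w(p)=w_0(p)+\tfrac12\zeta^2\int_{p'\prec p}e^{-\gamma(t-t'-|x-y|)}q(p')w(p')\,dp' .
\end{equation}
Consider a diamond $\{p:p_-\prec p\prec p_+\}$ whose vertices are at Minkowski distance $\ell$. It is a rectangle in the coordinates $t\pm x$ and has area $\ell^2/2$. So the chains $p_1\prec\dots\prec p_n$ in it have volume $(\ell^2/2)^n/(n!)^2$. In particular the Neumann series for \eqref{eq:volt} converges for all $\zeta$.

Since $\alpha>t_0+R$, we can fix $h\in L^2_\alpha$ with $w_0\geq1$ on $\supp q$. Then
\[
\Psi(\zeta):=\int r\,dt=\int(\phi-h)\,dt=\tfrac12\zeta^2\iint qw=\sum_{n\geq1}c_n\zeta^{2n}.
\]
Along a chain in $\supp q$, the product of the exponential factors in \eqref{eq:volt} lies between $e^{-2\gamma t_0}$ and $1$. So, up to positive constants independent of $n$, $c_n$ is bounded above and below by
\[
z_n:=2^{-n}\int_{p_1\prec\dots\prec p_n}q(p_1)\cdots q(p_n)\,dp_1\cdots dp_n .
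\]
Thus $\Psi$ is a non-zero even entire function of exponential type.

The functions $r$ and $\phi-h$ are supported in a fixed bounded interval. Also $\|T\|\geq1$, because late waves do not meet the medium. Hence
\begin{equation}\label{eq:Psi}
|\Psi(\zeta)|\le C\min(\|T\|,\|R_+\|).
\end{equation}
By the upper bound, the indicator $\mathrm h(\theta):=\limsup_{L\to\infty}L^{-1}\log|\Psi(Le^{i\theta})|$ satisfies
\[
\mathrm h(\theta)\le D(-e^{2i\theta}q)=D(-q)|\cos\theta| .
\]

We show that $\mathrm h(0)\geq D(-q)$. Take a curve $y$ as in the definition of $D$. Multiplying it by a constant slightly less than $1$, we may assume that it stays away from $\pm R$. Take a fine partition $(s_j)$ of $[-t_0,t_0]$ and consider the diamonds with vertices $(y(s_j),s_j)$ and $(y(s_{j+1}),s_{j+1})$. Let $\ell_j$ be the Minkowski distance between these vertices, and $q_j$ the minimum of $q$ on the diamond. Chains in successive diamonds concatenate to a chain. Therefore
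\[
1+\sum_{n\geq1}z_nL^{2n}\geq\prod_j\sum_{n\geq0}\frac{(L^2q_j\ell_j^2/4)^n}{(n!)^2}=\prod_jI_0\big(L\sqrt{q_j}\,\ell_j\big),
\]
where $I_0$ is the modified Bessel function. As $\log I_0(s)\sim s$ for $s\to+\infty$, we get $\mathrm h(0)\geq\sum_j\sqrt{q_j}\,\ell_j$. By concavity, $\ell_j\geq\int_{s_j}^{s_{j+1}}\sqrt{1-y'^2}\,dt$. Refining the partition and taking the supremum over $y$ gives $\mathrm h(0)\geq D(-q)$.

By P\'olya's theorem \cite[Chapter 5]{Bo}, the indicator of a non-zero entire function of exponential type is the support function of a compact convex subset of $\mathbb C$. The upper bound places that set in the segment $[-D(-q),D(-q)]$. Since $\mathrm h(0)=\mathrm h(\pi)=D(-q)$, it is the whole segment. Thus $\mathrm h(\theta)=D(-e^{2i\theta}q)$ for every $\theta$, and \eqref{eq:Psi} completes the proof. \qed

\medskip\noindent{\bf Remark.} Formula \eqref{eq:volt} also shows that the target of $R_+$ in Theorem \ref{t:1} is optimal. Given $\alpha$, take $a=-q$ with $q\geq0$ as above, smooth in $t$, and $q(-R,-\alpha-R)>0$. Take $g\in C_c^\infty(\RR)$ supported in $[-\alpha,\infty)$ with $g'>0$ on $(-\alpha,t_0+R)$. All terms of the Neumann series are non-negative on $\supp q$, so $r\geq X_-(qw_0)\geq0$. The middle term is positive immediately to the right of $-\alpha-2R$. Hence $R_+\widehat g=i\widehat r/\omega$ has a pole at $0$, and lies in no $\omega^{-1}H_\beta$ with $\beta<\alpha+2R$.

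\end{document}
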